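\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\N{\mathrm{N}}
\def\OK{\mathcal{O}_K}
\def\Qbar{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ordinary primes via powers of Frobenius]{Ordinary primes for $\GL_2$-type abelian varieties\\ via powers of a Frobenius element}
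\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an abelian variety of dimension $g$ over a number field $F$, with multiplication by a number field $K$ of degree $g$. Wang and Zhang showed that its ordinary primes have positive density under a splitting condition on $F$ and $K$ and some geometric hypotheses. They obtained the same conclusion over $\Q$ whenever $g$ is a prime or twice a prime, and an analogue for newforms of weight $2$. We give a short proof of these theorems, which also removes the geometric hypotheses. It uses the compatibility of the Tate modules, the Weil bound, and the Chebotarev density theorem. Open image theorems, modularity, and the separate treatment of complex multiplication are not needed. The main step computes the $p$-adic valuation of a class function at an odd power of one Frobenius element.
\end{abstract}

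\maketitle

\section{Introduction}

Fix a number field $F$ and a $g$-dimensional abelian variety $A/F$. For a prime $v$ of good reduction, write $P_{A,v}\in\Z[X]$ for the characteristic polynomial of Frobenius at $v$. One calls $v$ \emph{ordinary} when its residue characteristic does not divide the coefficient of $X^g$ in $P_{A,v}$.

Following Serre \cite{Se00}, one expects the ordinary primes to have positive density for every $A$. This is known for $g\le 2$ \cite{Og82,Sa16} and for special classes in higher dimension \cite{No95,Pi98,Su20,Fi24}. Wang and Zhang \cite{WZ25} added a large class of abelian varieties of $\GL_2$-type, and the purpose of this paper is to prove their theorems by an elementary argument. Throughout, a set of primes has \emph{positive density} if it contains a set whose natural density exists and is positive. This is also the sense in which the theorems of \cite{WZ25} are proved.

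The first result below contains \cite[Theorems 1.1 and 1.2]{WZ25}, and the second contains \cite[Theorem 1.3]{WZ25}. As usual, a subfield of $\End_F(A)\otimes\Q$ is required to contain the identity of $A$.

\begin{theorem}\label{thm:q}
Let $q$ be a prime, and let $F$ be a number field that is quadratic or has degree prime to $q$ (for instance $F=\Q$). Let $A/F$ be an abelian variety of dimension $g\in\{q,2q\}$ such that $\End_F(A)\otimes\Q$ has a subfield $K$ of degree $g$. Then the ordinary primes of $A/F$ have positive density.
\end{theorem}

\begin{theorem}\label{thm:av}
Let $A$ be a $g$-dimensional abelian variety over any number field $F$, and let $K$ be a subfield of $\End_F(A)\otimes\Q$ of degree $g$. Assume that
\begin{enumerate}[label=\rm{(P)}]
\item some degree $1$ prime of $F$ lies above a rational prime $p$ for which $p\OK$ is either prime or the product of two distinct primes of equal inertia degree.
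\end{enumerate}
Then the ordinary primes of $A/F$ have positive density.
\end{theorem}

\begin{remark}
These statements relate to earlier work as follows.
\begin{enumerate}[label=(\arabic*)]
\item In \cite{WZ25}, Theorem \ref{thm:q} is proved for $F=\Q$, and for quadratic $F$ when $g=q$. Theorem \ref{thm:av} is proved there for absolutely simple $A$ not of Albert type IV.
\item The proofs in \cite{WZ25} determine the image of Galois for all large $\ell$, using the open image theorems of \cite{BGK06,Ri85}, and then count tuples of matrices modulo $\ell$. They also use the classification of endomorphism algebras, Serre's modularity conjecture \cite{KW09} for varieties over $\Q$, and separate arguments for complex multiplication. None of these steps occurs here, and we make no use of Faltings' theorems or of algebraic monodromy groups.
\item Suh \cite{Su20} considered both alternatives of (P) for Hilbert modular forms of parallel weight $2$, phrasing them through Galois orbits on $\Hom(K,\Qbar)$ as we do below. His general result in the two-prime case is conditional on a strong form of the Sato--Tate conjecture. Fit\'e \cite[Theorem 3]{Fi24} used inert primes for threefolds with real multiplication. To our knowledge, \cite{WZ25} has the only earlier unconditional proof in the two-prime case for general $g$.
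\end{enumerate}
\end{remark}

The same argument applies to a newform $f=\sum a_n(f)e^{2\pi i nz}$ of level $N$ with coefficient field $K_f$. As in \cite{WZ25}, a prime $p\nmid N$ is \emph{ordinary} for $f$ if no prime of $K_f$ above $p$ divides $a_p(f)$. The next statement is \cite[Theorem 1.6]{WZ25}. (For the weight $12$ form $\Delta$, positive lower density was recently obtained by an unrelated method \cite{WYZ26}.)

\begin{theorem}\label{thm:mf}
A newform $f$ of weight $2$ has a positive density of ordinary primes whenever {\rm(P)} holds for $F=\Q$ and $K=K_f$. This is the case if $[K_f:\Q]$ is a prime or twice a prime.
\end{theorem}

All three theorems come from one statement about quadratic polynomials. Let $F$ and $K$ be number fields, let $g=[K:\Q]$, and let $S$ be a finite set of primes of $F$. Suppose that for each prime $v\notin S$ we are given $P_v=X^2-a_vX+d_v\in\OK[X]$ with
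\begin{equation}\label{eq:weil}
|\N_{K/\Q}(a_v)|\le 2^g\,\N(v)^{g/2},\qquad |\N_{K/\Q}(d_v)|=\N(v)^g.
\end{equation}

\begin{definition}
An \emph{$\ell$-adic realization} of $(P_v)$ is a continuous representation $\rho_\ell\colon\Gal(\Qbar/F)\to\GL_2(K\otimes\Q_\ell)$ which, at each $v\notin S$ with $v\nmid\ell$, is unramified and has $P_v$ as its characteristic polynomial of Frobenius. A prime $v\notin S$ is \emph{Eisenstein} if $P_v$ is an Eisenstein polynomial at some prime $\lambda$ of $K$, that is, if $\lambda\mid a_v$ and $\ord_\lambda(d_v)=1$. By \eqref{eq:weil}, such a $\lambda$ divides $\N(v)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(P_v)_{v\notin S}$ satisfy \eqref{eq:weil}, and let $F$ and $K$ satisfy {\rm(P)}. Assume that either
\begin{enumerate}[label=\rm{(\alph*)}]
\item there is an $\ell$-adic realization for every $\ell$, or
\item for one $\ell$, there is an $\ell$-adic realization whose image contains a conjugate of $\SL_2(\Z_\ell)$.
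\end{enumerate}
Then the primes $v\notin S$ that are not Eisenstein have positive density.
\end{theorem}

Only case (a) is needed for Theorems \ref{thm:q}, \ref{thm:av}, and \ref{thm:mf}. Case (b) is included in order to recover the abstract result \cite[Theorem 1.7]{WZ25}.

Here is the plan of the proof. Let $U\subseteq\Gal(\Qbar/F)$ be the open set that corresponds to the splitting types in (P), and put $\varphi=\N_{K/\Q}\big((\tr\rho_\ell)^2/\det\rho_\ell\big)$. If the theorem fails, then Frobenius elements at Eisenstein primes are dense in the Galois group.
\begin{enumerate}[leftmargin=1.6cm,label=Step \arabic*.]
\item At such Frobenius elements in $U$, the value of $\varphi$ is a bounded integer. By continuity, $\varphi(U)\subseteq\Z$.
\item If $\sigma$ is one of them, with nonzero trace and large residue characteristic $p$, then $\sigma^{2g+1}\in U$, while $\varphi(\sigma^{2g+1})$ has $p$ in its denominator. This contradicts Step 1.
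\item Such a $\sigma$ exists, because two Eisenstein polynomials with different splitting fields prevent the trace from vanishing on $U$.
\end{enumerate}
Step 1 is the method of Katz, Ogus, and Serre (see \cite[Proposition 2.7]{Og82} and \cite{Sa16}), applied to the norm that appears in \cite[Lemma 5.1]{WZ25}. Steps 2 and 3 replace the study of the Galois image, and both have antecedents. Learning about an $\ell$-adic image from the $p$-adic valuations of one Frobenius element is the idea behind Serre's Frobenius tori \cite{Se00,No95,Pi98}. Step 3 combines the ramification argument used for complex multiplication in \cite[Remark 12]{Fi24} and \cite[Proposition A.1]{WZ25} with the familiar device of pairing a split element with a nonsplit one, as in \cite[Proposition 19]{Se72}.

\subsection*{Overview}
Section \ref{sec:primes} restates (P) in terms of permutations and checks it in degrees $q$ and $2q$. Section \ref{sec:reps} attaches polynomials $P_v$ to abelian varieties and newforms, and relates non-ordinary primes to Eisenstein primes. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the other theorems are deduced in Section \ref{sec:app}.

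\subsection*{Notation}
We regard $F$ as a subfield of $\Qbar\subset\C$ and write $G_F=\Gal(\Qbar/F)$. The norm of a prime $v$ is $\N(v)$, and $v$ has \emph{degree $1$} if $\N(v)$ is a prime number. A \emph{Frobenius element at $v$} is any element of a decomposition group at $v$ in $G_F$ that induces $x\mapsto x^{\N(v)}$ on the residue field. For a prime $\lambda$ of $K$, the normalized valuation is $\ord_\lambda$ and the inertia degree over $\Q$ is $f_\lambda$. If $\lambda\mid\ell$, then $\rho_\lambda$ is the component of $\rho_\ell$ in $\GL_2(K_\lambda)$. The norm map $K\otimes\Q_\ell\to\Q_\ell$ extends $\N_{K/\Q}$ and is denoted by the same symbol.

\section{Lemmas on primes}\label{sec:primes}

\subsection{Frobenius elements and splitting types}
The group $G_F$ permutes the $g$ elements of $\Hom(K,\Qbar)$. Let $H$ be the kernel of this action, and put
\[
U=\{\sigma\in G_F:\text{every orbit of $\sigma$ on $\Hom(K,\Qbar)$ has at least $g/2$ elements}\}.
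\]
The set $U$ is stable under conjugation and is a union of cosets of the open subgroup $H$. An element $\sigma\in U$ has one orbit of size $g$ or two orbits of size $g/2$, so $\sigma^g\in H$.

\begin{lemma}\label{lem:split}
Let $\sigma$ be a Frobenius element at a degree $1$ prime $v$, and suppose that $p=\N(v)$ is unramified in $K$. Then $\sigma\in U$ if and only if $f_\lambda\ge g/2$ for all $\lambda\mid p$. Moreover, {\rm(P)} holds if and only if $U\neq\emptyset$.
\end{lemma}

\begin{proof}
Since $\N(v)=p$, the element $\sigma$ is also a Frobenius element at $p$ in $G_\Q$. By Dedekind's theorem \cite[Chapter III, \S2]{Ja96}, the sizes of its orbits on $\Hom(K,\Qbar)$ are the numbers $f_\lambda$ with $\lambda\mid p$. This gives the first assertion and shows that (P) implies $U\ne\emptyset$. The converse follows from the first assertion and the next lemma with $R=\emptyset$.
\end{proof}

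\begin{lemma}\label{lem:cheb}
Let $R$ be a set of primes of $F$ that does not have positive density. Then every nonempty open subset of $G_F$ contains Frobenius elements at degree $1$ primes $v\notin R$ of arbitrarily large norm.
\end{lemma}

\begin{proof}
The open set contains a coset of an open normal subgroup. By the Chebotarev density theorem, the primes with a Frobenius element in this coset have a positive natural density. This density is unchanged when we discard the primes of degree greater than $1$ and those of norm below a given bound. The remaining primes therefore cannot all lie in $R$.
\end{proof}

\subsection{Fields of degree $q$ or $2q$}
The next lemma is used only to verify (P) in Theorems \ref{thm:q} and \ref{thm:mf}. It extends \cite[Proposition 2.9 and Corollary 2.10]{WZ25} in the cases needed there.

\begin{lemma}\label{lem:q}
Suppose that $g\in\{q,2q\}$ with $q$ prime, and that $F$ is quadratic or has degree prime to $q$. Then {\rm(P)} holds.
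\end{lemma}

\begin{proof}
We show that $U\neq\emptyset$. Let $G'\subseteq G$ be the images of $G_F\subseteq G_\Q$ in the symmetric group on $\Hom(K,\Qbar)$. Then $G$ is transitive and $[G:G']$ divides $[F:\Q]$.

If $q\nmid[F:\Q]$, then $G'$ contains a Sylow $q$-subgroup $\Gamma$ of $G$. Point stabilizers in $G$ have index divisible by $q$, so $\Gamma$ fixes no point, and its number of orbits is $r\le g/q\le 2$. By Burnside's lemma, the elements of $\Gamma$ have $r$ fixed points on average. The identity has $g>r$, so some $\gamma\in\Gamma$ has fewer than $r$, hence at most one. The number of fixed points of $\gamma$ is congruent to $g$ modulo $q$, so it is zero. Thus every orbit of $\gamma$ has size at least $q\ge g/2$.

There remains the case $q=[F:\Q]=2$. If $g=2$, then $U=G_F$. If $g=4$, then the transitive group $G\subseteq S_4$ contains a $4$-cycle or the normal Klein four-group. In either case a subgroup of index at most $2$ contains a product of two disjoint transpositions.
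\end{proof}

\section{Background on Galois representations}\label{sec:reps}

\subsection{Abelian varieties}\label{sec:reps-av}
Let $A/F$ have dimension $g$, let $K\subseteq\End_F(A)\otimes\Q$ be a field of degree $g$, and let $S$ be the set of primes of bad reduction. We use two classical facts, which need no further hypothesis on $A$ or $K$.
\begin{enumerate}[label=(\arabic*)]
\item (Shimura \cite[\S11]{Sh67}; see \cite[Chapter II]{Ri76}.) For each $\ell$, the Tate module $V_\ell(A)$ is free of rank $2$ over $K\otimes\Q_\ell$. There are polynomials $P_v=X^2-a_vX+d_v\in\OK[X]$ for $v\notin S$, independent of $\ell$, of which every $V_\ell(A)$ is an $\ell$-adic realization. They satisfy $P_{A,v}=\prod_{\tau\colon K\to\Qbar}\tau(P_v)$.
\item (Weil; see \cite[\S21]{Mu70}.) Every complex root of $P_{A,v}$ has absolute value $\N(v)^{1/2}$.
\end{enumerate}
It follows that $|\tau(a_v)|\le2\N(v)^{1/2}$ and $|\tau(d_v)|=\N(v)$ for all $\tau$. Hence $(P_v)$ satisfies \eqref{eq:weil} and hypothesis (a) of Theorem \ref{thm:main}.

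\begin{proposition}\label{prop:ord}
Let $v\notin S$ be a degree $1$ prime such that $p=\N(v)$ is unramified in $K$. If $v$ is not ordinary for $A$, then $v$ is Eisenstein.
\end{proposition}

\begin{proof}
Fix a valuation $\nu$ on $\Qbar$ with $\nu(p)=1$. If $\alpha$ is a root of $P_{A,v}$, then $\alpha$ and $p/\alpha=\bar\alpha$ are algebraic integers, so $0\le\nu(\alpha)\le1$. The valuations of the $2g$ roots add up to $g$. If each of them were $0$ or $1$, then exactly $g$ roots would be units. The $g$-th elementary symmetric function of the roots would then have exactly one unit term, and $v$ would be ordinary.

Hence some $\tau(P_v)$ has roots $\alpha,\beta$ with $0<\nu(\alpha)<1$. As $p$ is unramified in $K$, we have $\nu\circ\tau=\ord_\lambda$ for a prime $\lambda\mid p$. The integer $\ord_\lambda(d_v)=\nu(\alpha)+\nu(\beta)$ lies strictly between $0$ and $2$, so it equals $1$. Therefore $\nu(\beta)>0$ as well, and $\ord_\lambda(a_v)=\nu(\alpha+\beta)>0$.
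\end{proof}

\subsection{Modular forms}\label{sec:reps-mf}
Let $f$ be a newform of weight $2$, level $N$, and character $\epsilon$. Take $F=\Q$ and $K=K_f$. By Eichler--Shimura theory (see \cite[Chapter 7]{Sh71} and \cite[\S2]{Ri77}), the polynomials
\[
P_p=X^2-a_p(f)X+\epsilon(p)p\in\OK[X]\qquad(p\nmid N)
\]
have an $\ell$-adic realization for every $\ell$, and all conjugates of $a_p(f)$ have absolute value at most $2\sqrt p$. So \eqref{eq:weil} and hypothesis (a) hold again. Here the role of Proposition \ref{prop:ord} is played by the following observation, valid for any family $(P_v)$.

\begin{lemma}\label{lem:unit}
Let $v\notin S$ be a degree $1$ prime such that $p=\N(v)$ is unramified in $K$ and $d_v\OK=p\OK$. Then $v$ is Eisenstein if and only if some prime of $K$ above $p$ divides $a_v$.
\end{lemma}

\begin{proof}
The primes $\lambda$ with $\ord_\lambda(d_v)=1$ are exactly those above $p$.
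\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A proof assuming Proposition \ref{prop:trace}}
For an invertible $2\times2$ matrix $M$, put $t(M)=(\tr M)^2/\det M$.

\begin{lemma}\label{lem:poly}
For each $m\ge0$ there is a monic $Q_m\in\Z[T]$ of degree $m$, with $Q_m(0)=(-1)^m(2m+1)$, such that
\[
t(M^{2m+1})=t(M)\,Q_m(t(M))^2
\]
for every invertible $2\times 2$ matrix $M$ over a field or a product of fields.
\end{lemma}

\begin{proof}
This is a form of the Chebyshev recursion. Put $Q_0=1$, $Q_1=T-3$, and $Q_{m+1}=(T-2)Q_m-Q_{m-1}$. Induction gives the leading and constant terms, as well as the identity
\[
x^{2m+1}+x^{-(2m+1)}=(x+x^{-1})\,Q_m\big((x+x^{-1})^2\big).
\]
It suffices to treat matrices over an algebraically closed field. Since $t$ is unchanged by scaling, we may assume that $M$ has eigenvalues $x$ and $x^{-1}$. Now square the identity.
\end{proof}

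Given a realization $\rho_\ell$, define a continuous function and a finite set by
\[
\varphi\colon G_F\to\Q_\ell,\quad \varphi(\sigma)=\N_{K/\Q}\big(t(\rho_\ell(\sigma))\big),\qquad C=\{c\in\Z:|c|\le4^g\}.
\]

\begin{lemma}\label{lem:key}
Let $\sigma\in U$ be a Frobenius element at a degree $1$ Eisenstein prime $v$. Suppose that $p=\N(v)$ is unramified in $K$, different from $\ell$, and greater than $4^g$. Then
\begin{enumerate}[label=\rm{(\arabic*)}]
\item $\varphi(\sigma)\in C$;
\item if $a_v\ne0$, then $\varphi(\sigma^{2m+1})\notin\Z$ for every $m\ge1$ with $p\nmid 2m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_v$ be Eisenstein at $\lambda\mid p$, and put $\theta=t(\rho_\ell(\sigma))=a_v^2/d_v\in K$. By Lemma \ref{lem:split}, every prime of $K$ above $p$ has inertia degree at least $g/2$.

(1) Since $\lambda\mid a_v$, the integer $\N_{K/\Q}(a_v)^2$ is divisible by $p^{2f_\lambda}$, hence by $p^g$. By \eqref{eq:weil}, it follows that $\varphi(\sigma)=\N_{K/\Q}(\theta)=\pm\N_{K/\Q}(a_v)^2/p^g$ lies in $C$.

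(2) Now $\N_{K/\Q}(\theta)$ is a nonzero integer of absolute value less than $p$, so
\[
\sum_{\mu\mid p}f_\mu\ord_\mu(\theta)=\ord_p\N_{K/\Q}(\theta)=0.
\]
We have $\ord_\lambda(\theta)=2\ord_\lambda(a_v)-1>0$, so $\ord_{\lambda'}(\theta)<0$ for another prime $\lambda'\mid p$. Both inertia degrees are at least $g/2$, so there is no third prime above $p$. Modulo $\lambda$ we have $Q_m(\theta)\equiv\pm(2m+1)\not\equiv0$. At $\lambda'$ the leading term of $Q_m(\theta)$ has smaller valuation than all the others. Thus
\[
\ord_\lambda Q_m(\theta)=0,\qquad \ord_{\lambda'}Q_m(\theta)=m\ord_{\lambda'}(\theta)<0.
\]
By Lemma \ref{lem:poly}, $\varphi(\sigma^{2m+1})=\N_{K/\Q}(\theta)\,\N_{K/\Q}(Q_m(\theta))^2$. This is a rational number with $p$-adic valuation $2mf_{\lambda'}\ord_{\lambda'}(\theta)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the conclusion is false. Then Lemma \ref{lem:cheb} gives the following.
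\begin{equation}\label{eq:dense}
\parbox{0.8\textwidth}{Every nonempty open subset of $G_F$ contains Frobenius elements at degree $1$ Eisenstein primes of arbitrarily large norm.}
\end{equation}
By Proposition \ref{prop:trace} below, we can choose a realization $\rho_\ell$ for which the open set $U'=\{\sigma\in U:\tr\rho_\ell(\sigma)\ne0\}$ is nonempty.

By \eqref{eq:dense}, the elements $\sigma$ satisfying the hypotheses of Lemma \ref{lem:key} are dense in $U$. Since $\varphi$ is continuous and $C$ is finite, part (1) of that lemma gives $\varphi(U)\subseteq C$. Now take one such $\sigma$ in $U'$. As $p>4^g>2g+1$, part (2) gives $\varphi(\sigma^{2g+1})\notin\Z$. But $\sigma^{2g+1}\in\sigma H\subseteq U$, a contradiction.
\end{proof}

\subsection{Nonvanishing of the trace}

\begin{proposition}\label{prop:trace}
Assume the hypotheses of Theorem \ref{thm:main} and \eqref{eq:dense}. Then there is a realization $\rho_\ell$ whose trace is not identically zero on $U$.
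\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, $U$ contains a coset $uH$. It suffices to find $\rho_\ell$ and $\lambda\mid\ell$ such that $\rho_\lambda(H)$ spans $\Mat_2(K_\lambda)$ over $K_\lambda$. Indeed, $\rho_\lambda(uH)$ then spans $\Mat_2(K_\lambda)$ too, so it contains a matrix of nonzero trace.

Assume (a). By \eqref{eq:dense}, there is a degree $1$ Eisenstein prime $v$ with a Frobenius element $h\in H$. The splitting field $L$ of $P_v$ is a quadratic extension of $K$. Choose a second such prime $v'$, with Frobenius element $h'\in H$, of norm so large that $\N(v')$ is unramified in $L/\Q$. The splitting field $L'$ of the Eisenstein polynomial $P_{v'}$ is quadratic over $K$ and ramified above $\N(v')$, so $L'\ne L$. By the Chebotarev density theorem for $LL'/K$, there is a prime $\lambda\nmid\N(v)\N(v')$ of $K$ that is inert in $L$ and split in $L'$.

Put $M=\rho_\lambda(h)$ and $M'=\rho_\lambda(h')$. The characteristic polynomial $P_v$ of $M$ is irreducible over $K_\lambda$, so $E=K_\lambda[M]$ is a field of degree $2$ over $K_\lambda$. The matrix $M'$ has two distinct eigenvalues in $K_\lambda$, so its minimal polynomial is reducible and $M'\notin E$. As a left $E$-vector space, $\Mat_2(K_\lambda)$ has dimension $2$, so it equals $E+EM'$. It is therefore spanned over $K_\lambda$ by the elements $1,M,M',MM'$ of $\rho_\lambda(H)$.

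Assume (b), and take any $\lambda\mid\ell$. After conjugation, $\rho_\lambda(H)$ contains a subgroup of finite index in $\SL_2(\Z_\ell)$. It thus contains $\begin{psmallmatrix}1&r\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\r&1\end{psmallmatrix}$ for some integer $r\ge1$. These two matrices, their product, and the identity span $\Mat_2(K_\lambda)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
When the image is large, the proofs in \cite{WZ25} give more than their theorems state: almost all primes of the prescribed splitting type are ordinary. We do not need this, but it also follows from Lemma \ref{lem:key}. Assume (b), and assume that $d_v\OK=\N(v)\OK$ for all $v\notin S$.

We claim that $Z=U\cap\varphi^{-1}(C)$ has empty interior. Otherwise it contains a coset $W$ of an open normal subgroup, of index $m$ say. The last paragraph of the preceding proof applies to any open subgroup, so the trace is not identically zero on $W$. By Lemma \ref{lem:cheb} with $R=\emptyset$, we can choose a Frobenius element $\sigma\in W$ at a degree $1$ prime $v$ of large norm $p$ with $a_v\neq0$. Since $\varphi(\sigma)\in\Z$, we have $p\mid\N_{K/\Q}(a_v)$, so $v$ is Eisenstein by Lemma \ref{lem:unit}. Then $\sigma^{2m+1}\in W$ contradicts Lemma \ref{lem:key}(2).

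Now $\prod_{c\in C}(\varphi-c)$ is an analytic function on the compact $\ell$-adic Lie group $G_F/(H\cap\ker\rho_\ell)$, and the zero set of a nonzero convergent power series has measure zero. By the claim, the closed set $Z$ therefore has Haar measure zero. By Chebotarev (see \cite[\S\S3--4]{Se81}) and Lemma \ref{lem:key}(1), the Eisenstein primes with Frobenius elements in $U$ have density zero.
\end{remark}

\section{Applications of Theorem \ref{thm:main}}\label{sec:app}

The primes of $F$ that have degree greater than $1$, or whose residue characteristic ramifies in $K$, form a set of density zero. We discard them throughout this section.

\subsection{Applications to abelian varieties}

\begin{proof}[Proof of Theorem \ref{thm:av}]
By Section \ref{sec:reps-av}, case (a) of Theorem \ref{thm:main} applies to the polynomials attached to $A$ and $K$. So the non-Eisenstein primes have positive density, and they are ordinary by Proposition \ref{prop:ord}.
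\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q}]
Lemma \ref{lem:q} gives (P), so Theorem \ref{thm:av} applies.
\end{proof}

\subsection{Application to modular forms}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
By Section \ref{sec:reps-mf}, case (a) of Theorem \ref{thm:main} applies to the polynomials attached to $f$. The non-Eisenstein primes are ordinary for $f$ by Lemma \ref{lem:unit}. The last assertion is Lemma \ref{lem:q} with $F=\Q$.
\end{proof}

\subsection{Application to abstract Galois representations}
We finally account for the two auxiliary theorems in the introduction of \cite{WZ25}. The hypotheses of \cite[Theorem 1.7]{WZ25} provide a family with $d_v=\epsilon(v)\N(v)$, where $\epsilon$ has finite order, and they imply \eqref{eq:weil}, (P), and (b). Its conclusion is that the primes $v$ with $a_v$ coprime to $\N(v)$ have positive density. This follows from Theorem \ref{thm:main} and Lemma \ref{lem:unit}.

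In \cite[Theorem 1.8]{WZ25} the same conclusion is drawn for a bare sequence $(a_v)$ that satisfies the bound in \eqref{eq:weil} and is nonzero outside a set of density zero, under the inert alternative of (P). No representation is involved, and we only recall the argument given there. By Dedekind's theorem and Chebotarev, the primes $v$ whose norm is a prime $p\ge5$ inert in $K$ have positive density. If $p\mid a_v$ for such a $v$, then $p^g$ divides $|\N_{K/\Q}(a_v)|\le 2^gp^{g/2}<p^g$, so $a_v=0$.

\end{document}
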